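\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[section]{algorithm}
\usepackage{algorithmic}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{defi}[thm]{Definition}

\newcommand{\dint}{{\rm d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}

\title{A dynamical Griffiths inequality for the ferromagnetic Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

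\begin{document}
\maketitle

\begin{abstract}
We consider the Glauber dynamics of an Ising ferromagnet on an arbitrary finite graph, killed as soon as a spin in a prescribed set is negative. We prove that its principal Dirichlet eigenvalue decreases in every coupling. This is the counterpart for the killed chain of Peres' monotonicity conjecture for the spectral gap, which itself remains open. More generally, for every increasing supermodular potential we show that the principal eigenvalue and the resolvent of the Feynman--Kac semigroup are monotone, for all heat-bath block dynamics and all non-negative fields. Hence persistence exponents, exponential moments of exit times and large deviation rates of the time-averaged magnetization are monotone in the temperature. The proof combines a sorting procedure on the clusters of two replicas with a one-sided variational principle.
\end{abstract}

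\noindent\textit{Keywords:} Glauber dynamics; Griffiths inequality; large deviations; persistence; principal eigenvalue

\section{Introduction}
\label{sec:intro}

The inequalities of \cite{Gr67} and \cite{KS68} state that the equilibrium correlations of an Ising ferromagnet increase with the couplings. They hold on every graph and at every temperature, which makes them the standard device for comparing different models. One expects that stronger couplings also make the Glauber dynamics more sluggish. However, the flip rate of a spin that disagrees with its neighbours \emph{grows} with the couplings, and the chains for two different sets of couplings cannot be coupled in an order-preserving way, see \cite{Na03}.

The best known form of this expectation is Peres' conjecture that, in zero field, the spectral gap decreases in each coupling, see \cite{Na03} and the open problems in \cite{LP17}. It was verified for cycles in \cite{Na03}, where the gap has a linear eigenfunction, and for the complete graph with equal couplings in \cite{Ka11}, where the magnetization is a Markov chain. For general graphs, \cite{PW13} showed that attaching a graph at a single vertex delays mixing from the all-plus state. Some care is needed in choosing the quantity to be compared: \cite{Sh10} found that the expected value of a spin at a fixed time, started from the all-plus state, is not monotone in the couplings.

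We study the question for the quantities that are governed by a \emph{principal} eigenvalue. One of them is the rate at which the probability decays that given spins stay positive up to time $t$. Another one is the large deviation rate of the time-averaged magnetization. Persistence and occupation times are much studied observables of the kinetic Ising model. We refer to \cite{BMS13} for a survey and to \cite{DG01} for a study of the role of the temperature. We are not aware of an earlier proof that these rates are monotone on general graphs. Our results, all valid on every finite graph and without any restriction on the temperature, are the following.
\begin{enumerate}
\item For the generator $L$ of any heat-bath block dynamics and any increasing supermodular potential $W$, the largest eigenvalue of $L+W$ increases in the couplings and in the non-negative fields. So does the quadratic form of the resolvent, evaluated at any non-negative increasing supermodular function (Theorem~\ref{thm:main}).
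\item The principal Dirichlet eigenvalue of the set of configurations that are positive on a given set of vertices decreases. The mean and all exponential moments of the exit time from that set increase (Corollary~\ref{cor:killed}).
\item The upper large deviation rates of the time averages of such potentials decrease (Corollary~\ref{cor:ld}). The Donsker--Varadhan functionals of two comparable models are ordered accordingly (Corollary~\ref{cor:dv}).
\end{enumerate}
We do not prove Peres' conjecture for the spectral gap. Our argument divides by a positive function, whereas an eigenfunction of the gap changes sign, see Remark~\ref{rem:gap}.

Several ingredients of the proof are classical. The use of two independent replicas goes back to \cite{Gi70}. The clusters on which both replicas are reversed appear in \cite{CMR98}, and are related to the cluster swapping of \cite{Sh05}. The identity \eqref{eq:picone} is the discrete ground state, or Picone, identity that underlies the variational formula of \cite{DV75}. What we add is a rule that decides which of two clusters is reversed by sorting the values of the test function, and the observation that the resulting functions can be inserted into the variational formula although they violate its usual constraints.

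The paper is organized as follows. In Section~\ref{sec:prelim} we fix the setting and discuss two small examples. Then we derive the one-sided variational principle in Section~\ref{sec:var} and analyse the sorting procedure in Section~\ref{sec:sort}. Section~\ref{sec:main} contains the main theorem and its consequences. Two elementary proofs are deferred to the appendix.

\section{Preliminaries and notation}
\label{sec:prelim}

Let $V$ be a finite set and equip $\Omega=\{-1,1\}^V$ with the coordinatewise order. We write $\vee$ and $\wedge$ for the coordinatewise maximum and minimum. The words increasing and decreasing are always meant in the weak sense. Given couplings $J_{xy}\geq0$, indexed by the unordered pairs of distinct vertices, and fields $h_x\geq 0$, the Ising measure is
\[
\pi(\sigma)=\frac1Z\exp\Big(\sum_{\{x,y\}}J_{xy}\sigma_x\sigma_y+\sum_{x\in V}h_x\sigma_x\Big),\qquad \sigma\in\Omega .
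\]
A graph is encoded by setting $J_{xy}=0$ for non-adjacent vertices. The expectation of $f\colon\Omega\to\R$ is denoted by $\pi(f)$.

For $B\subseteq V$ let $P_Bf$ be the conditional expectation of $f$ under $\pi$ given the spins outside $B$. We fix a family $\cB$ of non-empty subsets of $V$ and rates $r_B>0$, $B\in\cB$, neither of which depends on $(J,h)$. The heat-bath block dynamics is the continuous-time Markov chain $(X_t)_{t\geq0}$ with generator
\[
L=\sum_{B\in\cB}r_B\,(P_B-I).
\]
It is reversible with respect to $\pi$, and $\P$, $\E$ refer to the chain with $X_0\sim\pi$. The Glauber dynamics is the case in which $\cB$ consists of all singletons and $r_B=1$. The chain is irreducible if the blocks cover $V$, but we assume this only where it is stated.

We use the following theorem of \cite{FKG71}: under an Ising measure with non-negative couplings and arbitrary real fields, any two increasing functions have non-negative covariance. The conditional law of the spins in $B$ is such a measure, and raising a spin outside $B$ multiplies its weights by an increasing function. Consequently:
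\begin{itemize}
\item[(P1)] $P_B$ maps increasing functions to increasing functions.
\item[(P2)] If $f_1$ is increasing and $f_2$ is decreasing in each spin of $B$, then $P_B(f_1f_2)\leq P_Bf_1\,P_Bf_2$.
\end{itemize}

\begin{defi}
We denote by $\cS$ the convex cone of all increasing functions $W\colon\Omega\to\R$ that are \emph{supermodular}, that is,
\[
W(\sigma\vee\tau)+W(\sigma\wedge\tau)\geq W(\sigma)+W(\tau),\qquad\sigma,\tau\in\Omega .
\]
\end{defi}

Supermodularity is equivalent to the non-negativity of all mixed second differences. Hence $\cS$ contains the constants and every function $\varphi(\sum_xc_x\sigma_x)$ with $c_x\geq0$ and $\varphi$ convex and increasing. For $A\subseteq V$ it also contains the indicator of
\[
\Omega_A:=\{\sigma\in\Omega\colon\sigma_x=1\text{ for all }x\in A\}.
\]

For $W\colon\Omega\to\R$, acting by multiplication, the operator $L+W$ is self-adjoint in $L^2(\pi)$. Let $\Lambda(W)$ be its largest eigenvalue. For $g\geq0$ and $\alpha\in\R$ define
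\begin{equation}
\label{eq:G}
G(\alpha;W,g):=\int_0^\infty e^{-\alpha t}\;\E\Big[g(X_0)\exp\Big(\int_0^tW(X_s)\,\dint s\Big)g(X_t)\Big]\,\dint t\;\in[0,\infty].
\end{equation}
By the Feynman--Kac formula the expectation in \eqref{eq:G} equals $\pi(g\,e^{t(L+W)}g)$. The next lemma is proven in Appendix~\ref{app:semigroup}.

\begin{lem}
\label{lem:semigroup}
Let $W$ and $g$ be increasing, with $g\geq0$ and $g\not\equiv0$.
\begin{enumerate}
\item[(i)] There is $\kappa>0$ such that $\pi(g\,e^{t(L+W)}g)\geq\kappa e^{t\Lambda(W)}$ for all $t\geq0$. In particular, $G(\alpha;W,g)=\infty$ for $\alpha\leq\Lambda(W)$, and $G(\alpha;W,g)\to\infty$ as $\alpha\downarrow\Lambda(W)$.
\item[(ii)] For $\alpha>\Lambda(W)$ the function $u=(\alpha-L-W)^{-1}g$ is non-negative and increasing, and $G(\alpha;W,g)=\pi(gu)$. If $g$ is strictly positive, then so is $u$.
\end{enumerate}
\end{lem}

Two spins suffice to see that monotonicity is the outcome of competing effects, and that some condition beyond monotonicity of $W$ is needed.

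\begin{example}
\label{ex:two}
Consider the Glauber dynamics on $V=\{1,2\}$ with $h=0$, and put $\varepsilon=1/(1+e^{2J_{12}})$.
\begin{enumerate}
\item[(a)] Kill the chain when the first spin turns negative. The killing rate is $\varepsilon$ in the state $(1,1)$ and $1-\varepsilon$ in the state $(1,-1)$. Thus one rate decreases and the other one increases with $J_{12}$. The negative of the killed generator has trace $2$ and determinant $3\varepsilon(1-\varepsilon)$. Its smallest eigenvalue $1-\sqrt{1-3\varepsilon(1-\varepsilon)}$ decreases in $J_{12}$.
\item[(b)] The function $W(\sigma)=\max\{\sigma_1,\sigma_2\}$ is increasing but not supermodular. As $\theta\downarrow0$ we have $\Lambda(\theta W)=\theta\pi(W)+O(\theta^2)$, and $\pi(W)=\varepsilon$ is strictly decreasing in $J_{12}$. Hence for small $\theta>0$ the eigenvalue $\Lambda(\theta W)$ is not increasing in $J_{12}$.
\end{enumerate}
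\end{example}

\subsection{A one-sided variational principle}
\label{sec:var}

We express $G$ as the maximal expectation of a function that does not involve the couplings. Let $\cZ=[0,\infty)\times[0,\infty)^{\cB}$, with elements $z=(z_0,(z_B)_{B\in\cB})$. Given $\alpha$, $W$ and $g$, define $\Phi\colon\Omega\times\cZ\to\R$ by
\begin{equation}
\label{eq:Phi}
\Phi(\sigma,z):=2g(\sigma)z_0+(W(\sigma)-\alpha)z_0^2-\sum_{B\in\cB}r_B\,(z_0-z_B)^2 .
\end{equation}
For a map $\bv=(v_0,(v_B)_{B\in\cB})\colon\Omega\to\cZ$ we write $\Phi[\bv]$ for the function $\sigma\mapsto\Phi(\sigma,\bv(\sigma))$.

\begin{defi}
A map $\bv\colon\Omega\to\cZ$ is \emph{admissible} if, for every $B\in\cB$, the function $v_B$ is decreasing in each spin of $B$. It is \emph{regular} if every $v_B$ is increasing and does not depend on the spins of $B$.
\end{defi}

Regular maps are admissible, and neither notion refers to $(J,h)$. In the usual variational formula $v_B$ is not allowed to depend on the spins of $B$. The following lemma shows that a decreasing dependence does not raise the maximum.

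\begin{lem}
\label{lem:var}
Let $W$ and $g$ be increasing, let $g$ be strictly positive and let $\alpha>\Lambda(W)$. Then
\[
\pi(\Phi[\bv])\leq G(\alpha;W,g)
\]
for every admissible $\bv$, and there is a regular map for which equality holds.
\end{lem}

\begin{proof}
Let $u=(\alpha-L-W)^{-1}g$ and $u_B=P_Bu$. By Lemma~\ref{lem:semigroup} and (P1) these functions are strictly positive and increasing, and by the definition of $L$ they satisfy
\begin{equation}
\label{eq:resolvent}
\sum_{B\in\cB}r_B\,(u-u_B)=g+(W-\alpha)u .
\end{equation}
Let $\bv$ be admissible. Expanding both sides verifies the pointwise identity
\begin{equation}
\label{eq:picone}
(v_0-v_B)^2=(u-u_B)\Big(\frac{v_0^2}{u}-\frac{v_B^2}{u_B}\Big)+u\,u_B\Big(\frac{v_0}{u}-\frac{v_B}{u_B}\Big)^2 .
\end{equation}
Since $v_B\geq0$, the function $v_B^2$ is decreasing in each spin of $B$. As $u_B$ does not depend on these spins, (P2) gives
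\begin{equation}
\label{eq:onesided}
\pi\Big((u-u_B)\frac{v_B^2}{u_B}\Big)=\pi\Big(\frac{P_B(u\,v_B^2)-P_Bu\;P_B(v_B^2)}{u_B}\Big)\leq0 .
\end{equation}
We drop the last term of \eqref{eq:picone} and use \eqref{eq:onesided} and then \eqref{eq:resolvent}. This yields
\[
\sum_{B\in\cB}r_B\,\pi\big((v_0-v_B)^2\big)\geq\sum_{B\in\cB}r_B\,\pi\Big((u-u_B)\frac{v_0^2}{u}\Big)=\pi\Big(\Big(\frac gu+W-\alpha\Big)v_0^2\Big).
\]
Therefore
\[
\pi(\Phi[\bv])\leq\pi\Big(2gv_0-\frac gu\,v_0^2\Big)=\pi(gu)-\pi\Big(\frac gu\,(v_0-u)^2\Big)\leq\pi(gu)=G(\alpha;W,g).
\]
For the regular map $(u,(u_B)_{B\in\cB})$ each of these inequalities is an equality.
\end{proof}

Supermodularity of $W$ and $g$ enters the proof of the main theorem only through the next lemma.

\begin{lem}
\label{lem:super}
If $W,g\in\cS$, then for all $\sigma,\tau\in\Omega$ and $z,y\in\cZ$ we have
\[
\Phi(\sigma,z)+\Phi(\tau,y)\leq\Phi(\sigma\vee\tau,z\vee y)+\Phi(\sigma\wedge\tau,z\wedge y).
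\]
\end{lem}

\begin{proof}
We first show that for $f\in\cS$ and $s,t\geq0$,
\begin{equation}
\label{eq:product}
f(\sigma)\,s+f(\tau)\,t\leq f(\sigma\vee\tau)\,(s\vee t)+f(\sigma\wedge\tau)\,(s\wedge t).
\end{equation}
By symmetry we may assume $s\geq t$. Then \eqref{eq:product} reads $(f(\sigma\vee\tau)-f(\sigma))s\geq(f(\tau)-f(\sigma\wedge\tau))t$, and this holds because
\[
f(\sigma\vee\tau)-f(\sigma)\geq f(\tau)-f(\sigma\wedge\tau)\geq0 .
\]
The first two terms of \eqref{eq:Phi} are covered by \eqref{eq:product} with $(f,s,t)=(2g,z_0,y_0)$ and with $(f,s,t)=(W-\alpha,z_0^2,y_0^2)$. In the remaining terms we expand $-(z_0-z_B)^2=2z_0z_B-z_0^2-z_B^2$. The squares contribute equally to both sides, and
\[
z_0z_B+y_0y_B\leq(z_0\vee y_0)(z_B\vee y_B)+(z_0\wedge y_0)(z_B\wedge y_B)
\]
by the rearrangement inequality.
\end{proof}

\subsection{The sorting procedure}
\label{sec:sort}

Throughout this subsection $h=0$, and $a,b\in V$ are two fixed distinct vertices. Let
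\[
\Omega_=:=\{\sigma\in\Omega\colon\sigma_a=\sigma_b\},\qquad\Omega_{\neq}:=\{\sigma\in\Omega\colon\sigma_a\neq\sigma_b\},
\]
and let $\pi_=$ and $\pi_{\neq}$ be the measure $\pi$ conditioned on these sets. Neither of them depends on $J_{ab}$. Raising $J_{ab}$ shifts mass from $\pi_{\neq}$ to $\pi_=$, so we need a way to carry a test function from $\Omega_{\neq}$ over to $\Omega_=$. This is done by the random operator $S$ of Algorithm~\ref{alg:sort}. We write $\mathbf{E}$ for the expectation over the variables $\eta$ and $\xi$ drawn there.

\begin{algorithm}[htb]
\caption{Sorting procedure}
\label{alg:sort}
\textbf{Input:} a map $\bv\colon\Omega\to\cZ$;\\
\textbf{Output:} a random map $S\bv\colon\Omega\to\cZ$;\\[-2.5ex]
\begin{algorithmic}[1]
\STATE Sample $\eta\sim\pi_{\neq}$;
\STATE Independently for each pair $\{x,y\}$ set $\xi_{xy}=1$ with probability $1-e^{-4J_{xy}}$, otherwise set $\xi_{xy}=0$;
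\FORALL{$\sigma\in\Omega$}
\STATE Call $\{x,y\}$ open if $\xi_{xy}=1$ and $(\sigma_x,\eta_x)=(\sigma_y,\eta_y)$;
\STATE For $c\in\{a,b\}$ let $C_c(\sigma)$ be the connected component of $c$ in the graph of open pairs, and let $\sigma^c$ be $\sigma$ with all spins in $C_c(\sigma)$ reversed;
\STATE Set $S\bv(\sigma):=\begin{cases}\bv(\sigma^a)\vee\bv(\sigma^b),&\sigma_a=\sigma_b=1,\\ \bv(\sigma^a)\wedge\bv(\sigma^b),&\sigma_a=\sigma_b=-1,\\ \bv(\sigma),&\sigma_a\neq\sigma_b;\end{cases}$
\ENDFOR
\RETURN $S\bv$.
\end{algorithmic}
\end{algorithm}

The same pair $(\eta,\xi)$ is used for all $\sigma$. Since $S$ acts on each component of $\bv$ separately, we may also write $Sv$ for a single function $v$. The procedure does not preserve regularity, but it violates it only in the direction that Lemma~\ref{lem:var} tolerates.

\begin{lem}
\label{lem:admissible}
If $\bv$ is regular, then $S\bv$ is admissible for every realization of $(\eta,\xi)$.
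\end{lem}

\begin{proof}
Fix $B\in\cB$ and $i\in B$, and write $v=v_B$. Thus $v$ is increasing and does not depend on the spin at $i$. Let $\sigma\leq\tau$ differ exactly at $i$, so that $v(\sigma)=v(\tau)$. We have to show $Sv(\tau)\leq Sv(\sigma)$.

Suppose first that $i\notin\{a,b\}$. If $\sigma_a\neq\sigma_b$, then $Sv(\tau)=v(\tau)=v(\sigma)=Sv(\sigma)$. Otherwise let $c\in\{a,b\}$. The set $C_c(\sigma)$ consists of the vertices that can be reached from $c$ along pairs with $\xi_{xy}=1$ without leaving $\{x\colon\eta_x=\eta_c,\ \sigma_x=\sigma_c\}$. There are two cases.
\begin{itemize}
\item If $\sigma_a=\sigma_b=1$, then $C_c(\sigma)\subseteq C_c(\tau)$, and the reversal sets the spins of these components to $-1$.
\item If $\sigma_a=\sigma_b=-1$, then $C_c(\tau)\subseteq C_c(\sigma)$, and the reversal sets the spins of these components to $1$.
\end{itemize}
In both cases $\tau^c_x\leq\sigma^c_x$ for all $x\neq i$, whence $v(\tau^c)\leq v(\sigma^c)$. Taking the maximum, respectively the minimum, over $c\in\{a,b\}$ gives the claim.

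Now suppose that $i\in\{a,b\}$. If $\sigma\in\Omega_{\neq}$, then $\tau_a=\tau_b=1$ and $\tau^a,\tau^b\leq\tau$. Hence $Sv(\tau)\leq v(\tau)=v(\sigma)=Sv(\sigma)$. If $\sigma\in\Omega_=$, then $\sigma_a=\sigma_b=-1$ and $\tau\in\Omega_{\neq}$. In this case $\sigma^a,\sigma^b\geq\sigma$, so $Sv(\sigma)\geq v(\sigma)=v(\tau)=Sv(\tau)$.
\end{proof}

The second property of the procedure is that, on average, it does not lower the value of $\Phi$.

\begin{lem}
\label{lem:transport}
If $W,g\in\cS$, then every map $\bv\colon\Omega\to\cZ$ satisfies
\[
\pi_{\neq}(\Phi[\bv])\leq\mathbf{E}\big[\pi_=(\Phi[S\bv])\big].
\]
\end{lem}

\begin{proof}
Let $\sigma$ and $\eta$ be independent with the unconditioned law $\pi$, and let $\xi$ be independent of them and distributed as in Algorithm~\ref{alg:sort}. Denote by $\omega$ the set of open pairs and by $\Q$ the law of $(\sigma,\eta,\omega)$.

A pair $\{x,y\}$ contributes the factor $\exp(J_{xy}(\sigma_x\sigma_y+\eta_x\eta_y))$ to $\pi(\sigma)\pi(\eta)$. This factor is $e^{2J_{xy}}$ if $(\sigma_x,\eta_x)=(\sigma_y,\eta_y)$, it is $e^{-2J_{xy}}$ if $(\sigma_x,\eta_x)=-(\sigma_y,\eta_y)$, and it is $1$ otherwise. Only in the first case can the pair be open, and then it is open with probability $1-e^{-4J_{xy}}$. Therefore
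\begin{equation}
\label{eq:Q}
\Q(\sigma,\eta,\omega)=\frac1{Z^2}\prod_{\{x,y\}\in\omega}2\sinh(2J_{xy})\,\one_{\{(\sigma_x,\eta_x)=(\sigma_y,\eta_y)\}}\prod_{\{x,y\}\notin\omega}\exp\big(-2J_{xy}\one_{\{\sigma_x\eta_x=\sigma_y\eta_y\}}\big).
\end{equation}
For $c\in\{a,b\}$ let $R_c$ be the map that keeps $\omega$ and reverses both $\sigma$ and $\eta$ on the $\omega$-component of $c$. It is an involution, and it changes neither the products $\sigma_x\eta_x$ nor the indicators in the first product of \eqref{eq:Q}. Hence $R_c$ preserves $\Q$.

For $s,t\in\{+,-\}$ let $\cD^{st}$ be the set of triples of positive probability for which $\sigma_a$ has sign $s$, $\sigma_b$ has sign $t$, and $\sigma_a\eta_a\neq\sigma_b\eta_b$. Up to null sets,
\[
\cD^{++}\cup\cD^{--}=\{\sigma\in\Omega_=,\ \eta\in\Omega_{\neq}\},\qquad\cD^{-+}\cup\cD^{+-}=\{\sigma\in\Omega_{\neq},\ \eta\in\Omega_=\}.
\]
Both events have probability $q:=\pi(\Omega_=)\,\pi(\Omega_{\neq})>0$. On each $\cD^{st}$ the vertices $a$ and $b$ lie in different components, because $\sigma_x\eta_x$ is constant on components. Consequently $R_a$, $R_b$ and $R_aR_b$ are measure-preserving bijections from $\cD^{++}$ onto $\cD^{-+}$, $\cD^{+-}$ and $\cD^{--}$, respectively. From the first two of them we obtain
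\begin{equation}
\label{eq:neq}
q\;\pi_{\neq}(\Phi[\bv])=\int_{\cD^{++}}\Big(\Phi\big(\sigma^a,\bv(\sigma^a)\big)+\Phi\big(\sigma^b,\bv(\sigma^b)\big)\Big)\,\dint\Q .
\end{equation}

On $\cD^{++}$ the configuration $\sigma$ equals $1$ on the two disjoint components. Hence $\sigma=\sigma^a\vee\sigma^b$, and the first entry of $R_aR_b(\sigma,\eta,\omega)$ is $\sigma^a\wedge\sigma^b$. The latter triple has the same components, and reversing one of the two in $\sigma^a\wedge\sigma^b$ produces $\sigma^b$ or $\sigma^a$. So the value of $S\bv$ is $\bv(\sigma^a)\vee\bv(\sigma^b)$ at the triple $(\sigma,\eta,\omega)$, and it is $\bv(\sigma^a)\wedge\bv(\sigma^b)$ at its image under $R_aR_b$. Conditionally on $\cD^{++}\cup\cD^{--}$ the configuration $\sigma$ has law $\pi_=$ and is independent of $(\eta,\xi)$, which is distributed as in Algorithm~\ref{alg:sort}. It follows that
\begin{equation}
\label{eq:eq}
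q\;\mathbf{E}\big[\pi_=(\Phi[S\bv])\big]=\int_{\cD^{++}}\Big(\Phi\big(\sigma^a\vee\sigma^b,\bv(\sigma^a)\vee\bv(\sigma^b)\big)+\Phi\big(\sigma^a\wedge\sigma^b,\bv(\sigma^a)\wedge\bv(\sigma^b)\big)\Big)\,\dint\Q .
\end{equation}
By Lemma~\ref{lem:super} the integrand of \eqref{eq:neq} is at most that of \eqref{eq:eq}.
\end{proof}

\section{Monotonicity of principal eigenvalues}
\label{sec:main}

From now on we consider two models on $V$ with the same blocks and rates, and with parameters
\begin{equation}
\label{eq:order}
0\leq J_{xy}\leq J'_{xy}\quad\text{for all }\{x,y\},\qquad0\leq h_x\leq h'_x\quad\text{for all }x .
\end{equation}
Objects that belong to $(J',h')$ carry a prime. Lowering the temperature and adding edges to the graph are both instances of \eqref{eq:order}.

\begin{thm}
\label{thm:main}
Assume \eqref{eq:order} and let $W\in\cS$. Then
\[
\Lambda(W)\leq\Lambda'(W).
\]
Moreover, for every non-negative $g\in\cS$ and every $\alpha\in\R$,
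\begin{equation}
\label{eq:main}
G(\alpha;W,g)\leq G'(\alpha;W,g).
\end{equation}
\end{thm}

\begin{proof}
\emph{Step 1: zero field and large $\alpha$.} Let $h=h'=0$. Since the couplings can be raised one at a time, we may assume in Steps 1 and 2 that $J$ and $J'$ differ only at one pair $\{a,b\}$. Let $g\in\cS$ be strictly positive and let $\alpha>\max\{\Lambda(W),\Lambda'(W)\}$.

The two models share the function $\Phi$ and the conditioned measures $\pi_=$ and $\pi_{\neq}$. With $p=\pi(\Omega_{\neq})$ and $p'=\pi'(\Omega_{\neq})$ we have $p'\leq p<1$. Comparing the coefficients of $\pi_=$ shows that
\begin{equation}
\label{eq:mixture}
\pi=(1-\vartheta)\,\pi'+\vartheta\,\pi_{\neq},\qquad\vartheta:=\frac{p-p'}{1-p'}\in[0,1].
\end{equation}
By Lemma~\ref{lem:var} for the couplings $J$ there is a regular map $\bu$ with $G(\alpha;W,g)=\pi(\Phi[\bu])$. As $\bu$ is admissible, the same lemma for the couplings $J'$ gives
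\begin{equation}
\label{eq:first}
\pi'(\Phi[\bu])\leq G'(\alpha;W,g).
\end{equation}
Next, $S\bu$ agrees with $\bu$ on $\Omega_{\neq}$. Together with Lemma~\ref{lem:transport} this yields
\[
\pi_{\neq}(\Phi[\bu])\leq(1-p')\,\mathbf{E}\big[\pi_=(\Phi[S\bu])\big]+p'\,\mathbf{E}\big[\pi_{\neq}(\Phi[S\bu])\big]=\mathbf{E}\big[\pi'(\Phi[S\bu])\big].
\]
By Lemma~\ref{lem:admissible} every realization of $S\bu$ is admissible. Hence Lemma~\ref{lem:var} for $J'$ applies once more and shows
\begin{equation}
\label{eq:second}
\pi_{\neq}(\Phi[\bu])\leq G'(\alpha;W,g).
\end{equation}
Now \eqref{eq:main} follows from \eqref{eq:mixture}, \eqref{eq:first} and \eqref{eq:second}.

\emph{Step 2: zero field and all $\alpha$.} Suppose that $\Lambda(W)>\Lambda'(W)$, take $g=1$ and let $\alpha\downarrow\Lambda(W)$. By Lemma~\ref{lem:semigroup} the left-hand side of \eqref{eq:main} diverges while the right-hand side stays bounded, which contradicts Step 1. Thus $\Lambda(W)\leq\Lambda'(W)$.

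Let $g\in\cS$ be non-negative and, without loss of generality, not identically zero. For $\alpha\leq\Lambda'(W)$ the right-hand side of \eqref{eq:main} is infinite by Lemma~\ref{lem:semigroup}. For $\alpha>\Lambda'(W)$ both sides are finite quadratic forms in $g$. So we apply Step 1 to $g+\varepsilon$ and let $\varepsilon\downarrow0$.

\emph{Step 3: non-negative fields.} Add a vertex $o$ to $V$, couple it to each $x\in V$ with strength $h_x$, and consider the resulting model in zero field. The blocks and rates are left as they are, so the spin at $o$ is never updated. It equals $1$ with probability $1/2$, and in that case the spins in $V$ perform the stationary dynamics with parameters $(J,h)$. On the enlarged space put
\[
\widehat W(\sigma,\sigma_o)=W(\sigma),\qquad\widehat g(\sigma,\sigma_o)=g(\sigma)\,\one_{\{\sigma_o=1\}} .
\]
Both functions are increasing, since $g\geq0$. They are also supermodular, because a mixed second difference of $\widehat g$ that involves $o$ is a first difference of $g$. The quantity \eqref{eq:G} for $(\widehat W,\widehat g)$ in the enlarged model equals $G(\alpha;W,g)/2$, and the same holds for $(J',h')$. Hence the zero-field case implies \eqref{eq:main}. Finally, by Lemma~\ref{lem:semigroup} we have $\Lambda(W)=\inf\{\alpha\colon G(\alpha;W,1)<\infty\}$, so that $\Lambda(W)\leq\Lambda'(W)$.
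\end{proof}

\subsection{Killed dynamics and persistence}

For non-empty $A\subseteq V$ let $T_A:=\inf\{t\geq0\colon X_t\notin\Omega_A\}$ be the first time at which some spin in $A$ is negative. The principal Dirichlet eigenvalue of $\Omega_A$ is
\[
\lambda_A:=\min\big\{-\pi(fLf)\colon\ \pi(f^2)=1,\ f=0\text{ outside }\Omega_A\big\}.
\]
The following lemma, proven in Appendix~\ref{app:killing}, identifies $\lambda_A$ as the persistence exponent and describes killing as a limit of potentials from $\cS$.

\begin{lem}
\label{lem:killing}
There is $\kappa>0$ such that $\kappa e^{-\lambda_At}\leq\P(T_A>t)\leq e^{-\lambda_At}$ for all $t\geq0$. Furthermore, the potentials $W_k:=k(\one_{\Omega_A}-1)$ satisfy $\Lambda(W_k)\to-\lambda_A$ as $k\to\infty$.
\end{lem}

\begin{cor}
\label{cor:killed}
Assume \eqref{eq:order}. Then, for every non-empty $A\subseteq V$ and every $\gamma>0$,
\[
\lambda_A\geq\lambda'_A,\qquad\E[T_A]\leq\E'[T_A],\qquad\E[e^{\gamma T_A}]\leq\E'[e^{\gamma T_A}],\qquad\E[e^{-\gamma T_A}]\geq\E'[e^{-\gamma T_A}].
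\]
\end{cor}

\begin{proof}
Since $W_k\in\cS$, the first inequality follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:killing}. We claim that for all $\alpha\in\R$,
\begin{equation}
\label{eq:tail}
\int_0^\infty e^{-\alpha t}\,\P(T_A>t)\,\dint t\leq\int_0^\infty e^{-\alpha t}\,\P'(T_A>t)\,\dint t .
\end{equation}
If $\alpha\leq-\lambda'_A$, then the right-hand side is infinite by Lemma~\ref{lem:killing}. If $\alpha>-\lambda'_A$, then $\alpha>\Lambda'(W_k)$ for large $k$, and for those $k$ we have $G(\alpha;W_k,1)\leq G'(\alpha;W_k,1)<\infty$. For each $t>0$ the weight $\exp(\int_0^tW_k(X_s)\,\dint s)$ decreases almost surely to $\one_{\{T_A>t\}}$ as $k\to\infty$. So dominated convergence gives \eqref{eq:tail}.

For $\alpha=0$ the left-hand side of \eqref{eq:tail} equals $\E[T_A]$, and for $\alpha\neq0$ it equals $(1-\E[e^{-\alpha T_A}])/\alpha$. The choices $\alpha=0$, $\alpha=-\gamma$ and $\alpha=\gamma$ yield the remaining assertions.
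\end{proof}

\begin{rem}
\label{rem:gap}
Let the chain be irreducible and let $h=h'=0$. If $f$ vanishes outside $\Omega_A$, then by the Cauchy--Schwarz inequality its variance is at least $(1-\pi'(\Omega_A))\,\pi'(f^2)\geq\pi'(f^2)/2$. Hence the spectral gap of $L'$ is at most $2\lambda'_A\leq2\lambda_A$. A persistence estimate for one model therefore bounds the relaxation time from below for all models with larger couplings.

The gaps themselves cannot be compared by our argument. In \eqref{eq:onesided} we needed $u_B>0$ and $v_B\geq0$, and an eigenfunction of the gap takes both signs. Nor can we kill the chain when that eigenfunction becomes negative. This would require the indicator of a general increasing set as a potential, and Example~\ref{ex:two}(b) shows that Theorem~\ref{thm:main} fails for such potentials.
\end{rem}

\subsection{Large deviations of time averages}

In this subsection we assume that the blocks cover $V$.

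\begin{cor}
\label{cor:ld}
Assume \eqref{eq:order}, let $W\in\cS$ and let $\min W<m<\max W$. Then both limits below exist and
\[
\lim_{t\to\infty}\frac1t\log\P\Big(\frac1t\int_0^tW(X_s)\,\dint s\geq m\Big)\leq\lim_{t\to\infty}\frac1t\log\P'\Big(\frac1t\int_0^tW(X_s)\,\dint s\geq m\Big).
\]
If $h=h'=0$ and $W(\sigma)=\sum_xc_x\sigma_x$ with $c_x\geq0$, then the rate functions of the time average of $W$ satisfy $I\geq I'$ on the whole real line.
\end{cor}

\begin{proof}
By irreducibility and the Perron--Frobenius theorem, $\Lambda(\theta W)$ is a simple eigenvalue with a positive eigenfunction for every $\theta\in\R$. Hence it is differentiable in $\theta$ and equals the limit of $t^{-1}\log\E[\exp(\theta\int_0^tW(X_s)\,\dint s)]$. If such a limit is finite and differentiable on $\R$, then the G\"artner--Ellis theorem, see \citet[Theorem~2.3.6]{DZ98}, provides a large deviation principle for the time average with rate function
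\[
I(m)=\sup_{\theta\in\R}\{\theta m-\Lambda(\theta W)\}.
\]
Testing $L+\theta W$ with the indicator of a single configuration $\sigma$ gives $\Lambda(\theta W)\geq\theta W(\sigma)-\sum_Br_B$. So the convex function $I$ is finite, and thus continuous, on $(\min W,\max W)$. It follows that the first limit exists and equals
\[
-\inf_{s\geq m}I(s)=-\sup_{\theta\geq0}\{\theta m-\Lambda(\theta W)\}.
\]
The same holds for the second limit. As $\theta W\in\cS$ for $\theta\geq0$, Theorem~\ref{thm:main} gives the inequality. In zero field and for linear $W$, reversing all spins shows that $\Lambda(-\theta W)=\Lambda(\theta W)$. Hence $\Lambda(\theta W)\leq\Lambda'(\theta W)$ for all real $\theta$, which yields $I\geq I'$.
\end{proof}

The comparison can also be stated for all potentials at once. For a probability measure $\nu$ on $\Omega$ with density $\rho=\nu/\pi$, the functional of \cite{DV75} is
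\[
\mathcal I(\nu):=-\pi\big(\sqrt\rho\,L\sqrt\rho\big).
\]
It is the large deviation rate function of the empirical measure of the chain.

\begin{cor}
\label{cor:dv}
Assume \eqref{eq:order}. For every probability measure $\nu$ on $\Omega$ there is a probability measure $\nu'$ on $\Omega$ such that
\[
\mathcal I'(\nu')\leq\mathcal I(\nu)\qquad\text{and}\qquad\nu'(W)\geq\nu(W)\quad\text{for all }W\in\cS .
\]
\end{cor}

\begin{proof}
Since $\Lambda(W)$ has a positive eigenfunction, the Rayleigh formula can be written as $\Lambda(W)=\max_\mu\{\mu(W)-\mathcal I(\mu)\}$, where $\mu$ ranges over the probability measures on $\Omega$. Hence Theorem~\ref{thm:main} implies
\[
\inf_{W\in\cS}\ \max_\mu\ \{\mu(W)-\nu(W)-\mathcal I'(\mu)\}=\inf_{W\in\cS}\{\Lambda'(W)-\nu(W)\}\geq-\mathcal I(\nu).
\]
The function $\mathcal I'$ is continuous and convex, being a constant minus a non-negative combination of the concave functions $\mu\mapsto\sqrt{\mu(\sigma)\mu(\tau)}$. So the expression in braces is affine in $W$, and it is continuous and concave in $\mu$, which ranges over a compact convex set. Under these conditions the minimax theorem of \cite{Si58} allows us to exchange the infimum and the maximum. Thus there is $\nu'$ with
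\[
\nu'(W)-\nu(W)-\mathcal I'(\nu')\geq-\mathcal I(\nu)\qquad\text{for all }W\in\cS .
\]
The choice $W=0$ gives the first assertion. Replacing $W$ by $kW$ and letting $k\to\infty$ gives the second one.
\end{proof}

\begin{rem}
For $\nu=\pi$ we have $\mathcal I(\nu)=0$, which forces $\nu'=\pi'$. Corollary~\ref{cor:dv} then says that $\pi(W)\leq\pi'(W)$ for all $W\in\cS$. This contains Griffiths' monotonicity of the magnetizations and, through $W=\one_{\Omega_{\{x,y\}}}$, that of the pair correlations in zero field. In this sense the corollary extends these inequalities from the equilibrium to all empirical measures.
\end{rem}

\section{Summary and outlook}

We have shown that stronger ferromagnetic couplings make positive spins more persistent and large time averages of the magnetization more likely, on the exponential scale. The comparison is exact, and it holds for every finite graph and every heat-bath block dynamics. It rests on two facts. The sorting procedure moves a test function from one model to the other without lowering its value, at the price of a decreasing dependence on the updated spins. By the FKG inequality this dependence cannot raise the maximum in the variational problem, as long as the optimizer is positive and increasing.

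Several questions remain. The main one is Peres' conjecture, for which our approach would need a substitute for Lemma~\ref{lem:var} that applies to functions of both signs. We also do not know whether $\P(T_A>t)$ is monotone in the couplings for each fixed $t$, since \eqref{eq:tail} only compares its integrals against exponentials. Finally, it would be interesting to treat supermodular potentials that are not increasing, such as the energy in zero field.

\appendix
\section{Technical proofs}

\subsection{Proof of Lemma~\ref{lem:semigroup}}
\label{app:semigroup}

\begin{proof}
Choose $c$ so large that $W+c-\sum_Br_B\geq0$, and put
\[
M:=L+W+c=\sum_{B\in\cB}r_BP_B+\Big(W+c-\sum_{B\in\cB}r_B\Big).
\]
The matrix $M$ has non-negative entries. By (P1), and because $W$ is increasing, it maps the closed convex cone $\mathcal K$ of non-negative increasing functions into itself. Hence so does
\[
e^{t(L+W)}=e^{-ct}\sum_{n\geq0}\frac{t^n}{n!}M^n ,
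\]
and $e^{t(L+W)}g\geq e^{-ct}g$. For $\alpha>\Lambda(W)$ we have $u=\int_0^\infty e^{-\alpha t}e^{t(L+W)}g\,\dint t$, and (ii) follows.

As $t\to\infty$, the function $e^{-t\Lambda(W)}e^{t(L+W)}1$ converges to the orthogonal projection $\varphi$ of the constant $1$ onto the eigenspace of $\Lambda(W)$. In particular $\varphi\in\mathcal K$. By the Perron--Frobenius theorem for the non-negative matrix $M$, this eigenspace contains a non-zero non-negative function, so $\varphi\not\equiv0$. Both $\varphi$ and $g$ attain their maximum at the all-plus configuration and are therefore positive there. Thus $\pi(g\varphi)>0$, and the spectral decomposition of $L+W$ gives
\[
\pi\big(g\,e^{t(L+W)}g\big)\geq\frac{\pi(g\varphi)^2}{\pi(\varphi^2)}\,e^{t\Lambda(W)} ,
\]
which proves (i).
\end{proof}

\subsection{Proof of Lemma~\ref{lem:killing}}
\label{app:killing}

\begin{proof}
Let $L_A$ be the restriction of the matrix $L$ to the rows and columns in $\Omega_A$. It is self-adjoint with respect to $\pi$, its largest eigenvalue is $-\lambda_A$, and
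\[
\P(T_A>t)=\pi\big(\one_{\Omega_A}\,e^{tL_A}\one_{\Omega_A}\big).
\]
This gives the upper bound. The off-diagonal entries of $L_A$ are non-negative, so $-\lambda_A$ has a non-negative eigenfunction $\varphi$ with $\pi(\varphi^2)=1$. The lower bound then holds with $\kappa=\pi(\varphi)^2$.

By the Rayleigh formula,
\[
\Lambda(W_k)=\max_{\pi(f^2)=1}\big\{\pi(fLf)-k\,\pi(f^2\one_{\Omega\setminus\Omega_A})\big\}.
\]
This quantity decreases in $k$ and is at least $-\lambda_A$. Let $f_k$ be a maximizer. Since $\pi(f_kLf_k)\leq0$, we have $k\,\pi(f_k^2\one_{\Omega\setminus\Omega_A})\leq\lambda_A$. Hence any limit point $f$ of $(f_k)$ vanishes outside $\Omega_A$ and satisfies $\pi(f^2)=1$. Passing to the limit in $\Lambda(W_k)\leq\pi(f_kLf_k)$ along the corresponding subsequence, we obtain $\lim_k\Lambda(W_k)\leq\pi(fLf)\leq-\lambda_A$.
\end{proof}

\end{document}
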